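\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The infinitesimal Newton--Okounkov simplex]{The infinitesimal Newton--Okounkov simplex of a product of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulger and Lozovanu showed that the generic infinitesimal Newton--Okounkov body of a balanced box product on a product of curves is a simplex. We give a one-page proof, which produces the vertices by linear elimination and Riemann--Roch on the factors.
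\end{abstract}

\maketitle

\section{Introduction}

Consider a big line bundle $L$ on an $n$-dimensional complex projective manifold $X$. The orders of vanishing of sections of its powers along a flag of subvarieties define a compact convex subset of $\RR^n$, the \emph{Newton--Okounkov body (NObody)} of \cite{LM09,KK12}. Blowing up a point $x\in X$ and taking a very general linear flag in the exceptional divisor gives the \emph{generic infinitesimal NObody (iNObody)} $\Delta_x(L)$. It encodes local invariants such as the Seshadri constant \cite{KL17}, and it is known in few cases. Fulger and Lozovanu found the following example in every dimension.

\begin{theorem}[{\cite[Theorem 1.1]{FL26}}]\label{thm:main}
Let $n\geq1$, and for $1\leq i\leq n$ let $L_i$ be a line bundle of degree $1$ on a smooth complex projective curve $C_i$. Put $X=C_1\times\ldots\times C_n$ and $L=L_1\boxtimes\ldots\boxtimes L_n$. At every point $x\in X$, the body $\Delta_x(L)$ is the simplex $S$ with vertices
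\[
v_0=0,\qquad v_d=d\,(\mathbf e_1+\mathbf e_{d+1})\quad(1\leq d<n),\qquad v_n=n\,\mathbf e_1,
\]
where $\mathbf e_1,\ldots,\mathbf e_n$ is the standard basis of $\RR^n$.
\end{theorem}

The proof in \cite{FL26} first identifies the vertical slices of $\Delta_x(L)$ with NObodies on the blow-up of $\PP^{n-1}$ at $n$ points. This takes a multiplicity estimate on a second blow-up of $X$, the polytopes of a family of toric divisors, and an integration of their volumes. The vertices are then obtained from certain squarefree forms $Q_d$, whose existence follows from a dimension count and an induction on $n$. Another route, in \cite{FL25}, goes through infinitesimal successive minima and a general criterion for $\Delta_x(L)$ to be a simplex. Lu \cite{Lu26} has since treated factors of arbitrary positive degrees, using Theorem \ref{thm:main} as an input.

We keep two ideas from \cite{FL26}: the vertices come from the forms $Q_d$, and a comparison of volumes finishes the proof. We simplify the rest in two ways. First, the slices need not be determined at all. By Riemann--Roch on the curves, $Q_d^m$ is itself the initial form of a section of $L^{m+2g}$, where $g$ is the largest genus, and the loss $2g$ disappears as $m\to\infty$. This replaces the whole of \cite[Section 3]{FL26}. Second, $Q_d$ can be constructed by repeating one linear substitution, which replaces the proof of \cite[Lemma 5.1]{FL26}. The argument works for an explicit Zariski open set of flags.

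Section \ref{s:background} fixes notation. Sections \ref{s:lift} and \ref{s:proof} contain the complete proof. Section \ref{s:upper} is an optional supplement, showing that even the volume formula for NObodies can be avoided and that our condition on the flag is sharp. Section \ref{s:questions} raises a question about the remaining flags.

\section{Background on (i)NObodies}\label{s:background}

\subsection{NObodies and their volume}
Let $M$ be a big line bundle on a projective manifold $Z$ of dimension $n$, and let $Z=Y_0\supset Y_1\supset\ldots\supset Y_n$ be a flag of smooth irreducible subvarieties with $\operatorname{codim}Y_i=i$. Given a nonzero section $s$ of $M^m$, take its order along $Y_1$, divide by that power of an equation of $Y_1$, restrict to $Y_1$, and repeat. The $n$ orders form a vector $\nu(s)$. The NObody $\Delta_{Y_\bullet}(M)$ is the closed convex hull of all the points $\nu(s)/m$, for $m\geq1$. (The definition by numerical equivalence gives the same set, as recalled in \cite[Section 2.1]{FL26}.) The only general theorem on NObodies that we use is \cite[Theorem A]{LM09}:
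\begin{equation}\label{eq:volume}
\vol_{\RR^n}\Delta_{Y_\bullet}(M)=\lim_{m\to\infty}\frac{h^0(Z,M^m)}{m^n}.
\end{equation}

\subsection{iNObodies in coordinates}
From now on $X$, $L$ and $x=(c_1,\ldots,c_n)$ are as in Theorem \ref{thm:main}. Let $\pi:\overline X\to X$ be the blow-up of $x$, with exceptional divisor $E\simeq\PP^{n-1}$, and identify sections of $\pi^*L^m$ with sections of $L^m$. Choose a local parameter $z_i$ and a trivialization of $L_i$ at each $c_i$. A nonzero section $s$ of $L^m$ becomes a power series in $z_1,\ldots,z_n$. Its nonzero homogeneous part of lowest degree is its \emph{initial form} $F$.

The $z_i$ serve as homogeneous coordinates on $E$. A linear flag is given by a basis $y_1,\ldots,y_n$ of the linear forms in the $z_i$:
\[
Y_1=E,\qquad Y_d=\{y_1=\ldots=y_{d-1}=0\}\subset E\quad(2\leq d\leq n).
\]
The section $\pi^*s$ has order $\deg F$ along $E$, and after division it restricts to $F$. Hence, if $y_1^{\alpha_1}\cdots y_n^{\alpha_n}$ is the monomial of $F$ with lexicographically smallest exponent in the variables $y_i$, then
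\begin{equation}\label{eq:valuation}
\nu(s)=(\alpha_1+\ldots+\alpha_n,\ \alpha_1,\ldots,\alpha_{n-1}).
\end{equation}
This description is standard; see for example \cite[Section 1.3]{FL25}.

Call the flag \emph{transverse} if, for every $k$ and every $k$-element set $J\subseteq\{1,\ldots,n\}$,
\begin{equation}\label{eq:transverse}
y_1,\ldots,y_k\ \text{ and the }z_j\text{ with }j\notin J\ \text{ form a basis of the linear forms.}
\end{equation}
This asks that finitely many minors of the coefficient matrix of the $y_i$ be nonzero, so the transverse flags form a dense Zariski open set. By definition, $\Delta_x(L)$ is $\Delta_{Y_\bullet}(\pi^*L)$ for a very general linear flag. It therefore suffices to show that $\Delta_{Y_\bullet}(\pi^*L)=S$ for every transverse flag.

\section{Initial forms via Riemann--Roch}\label{s:lift}

Let $g$ be the largest genus of the curves $C_i$.

\begin{lemma}\label{lem:lift}
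Every nonzero homogeneous polynomial $F$ of degree at most $m$ in each $z_i$ is the initial form of a section of $L^{m+2g}$.
\end{lemma}

\begin{proof}
For $0\leq a\leq m$, the bundle $L_i^{m+2g}(-ac_i)$ has degree at least $2g$, so it is base point free by Riemann--Roch. Thus $L_i^{m+2g}$ has a section $s_{i,a}=z_i^a+(\text{higher terms})$. If $F=\sum_a\lambda_az_1^{a_1}\cdots z_n^{a_n}$, then $\sum_a\lambda_a\,s_{1,a_1}\boxtimes\ldots\boxtimes s_{n,a_n}$ has initial form $F$.
\end{proof}

\section{Balanced box-products via elimination}\label{s:proof}

Fix a transverse flag. A form is called \emph{squarefree} here if it is a linear combination of the monomials $z_I=\prod_{i\in I}z_i$, for $I\subseteq\{1,\ldots,n\}$.

\begin{lemma}\label{lem:eliminate}
For $1\leq d\leq n$ there is a squarefree form $Q_d$ of degree $d$ with
\[
Q_d\equiv y_d^{\,d}\mod (y_1,\ldots,y_{d-1}).
\]
\end{lemma}

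\begin{proof}
Work modulo $(y_1,\ldots,y_{d-1})$. If $|I|<d$, then \eqref{eq:transverse}, applied to a set $J\supseteq I$ of size $d-1$, gives $y_d\equiv\sum_{j\notin I}b_jz_j$ for some $b_j\in\CC$. Therefore
\[
y_d\cdot z_I\equiv\sum\nolimits_{j\notin I}b_j\,z_{I\cup\{j\}}.
\]
So $y_d$ times a squarefree form of degree $k<d$ is congruent to a squarefree form of degree $k+1$. Start from $1$ and apply this $d$ times.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Put $\Delta=\Delta_{Y_\bullet}(\pi^*L)$ and let $1\leq d\leq n$. The form $Q_d^m$ has degree at most $m$ in each $z_i$, so by Lemma \ref{lem:lift} it is the initial form of a section $s$ of $L^{m+2g}$. In the variables $y_i$ it equals $y_d^{dm}$ plus monomials involving one of $y_1,\ldots,y_{d-1}$, and those have lexicographically larger exponents. By \eqref{eq:valuation}, $\nu(s)=m\,v_d$. Since $\Delta$ is closed,
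\[
v_d=\lim_{m\to\infty}\frac{m\,v_d}{m+2g}\in\Delta.
\]
Lemma \ref{lem:lift} with $F=1$ gives $v_0\in\Delta$. By convexity, $S\subseteq\Delta$.

The simplex $S$ has volume $|\det(v_1,\ldots,v_n)|/n!=1$. As $L$ is ample, \eqref{eq:volume} shows that $\Delta$ has volume $(L^n)/n!=1$. A convex set that strictly contains a closed $n$-simplex has larger volume, so $\Delta=S$.
\end{proof}

\begin{remark}
The substitution in Lemma \ref{lem:eliminate} is borrowed from the algebraic moving lemma for toric varieties \cite[Section 5.2]{Ful93}, where it also serves to remove repeated factors from monomials. Spanning properties of products of distinct linear forms are classical in interpolation theory \cite{CY77}, and are studied for arbitrary arrangements in \cite{Ber10}.
\end{remark}

\section{The upper bound via zeros of binary forms}\label{s:upper}

The proof of Theorem \ref{thm:main} is complete. For readers who prefer not to quote \eqref{eq:volume}, we also prove $\Delta\subseteq S$ directly. Formula \eqref{eq:valuation} can be rewritten as $\nu(s)=\sum_{d=1}^n(\alpha_d/d)\,v_d$, so this inclusion is part (2) below. Part (1) is a polynomial version of \cite[Lemma 3.2]{FL26}.

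\begin{proposition}\label{prop:upper}
Let $F$ be the initial form of a nonzero section of $L^m$, and let $\alpha$ be its exponent as in \eqref{eq:valuation}.
\begin{enumerate}
\item $F$ has degree at most $m$ in each $z_i$.
\item If the flag is transverse, then $\alpha_1+\alpha_2/2+\ldots+\alpha_n/n\leq m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a basis of each $H^0(C_i,L_i^m)$ with distinct orders at $c_i$. These orders are at most $m$. By the K\"unneth formula, the box products form a basis of $H^0(X,L^m)$. Their initial forms are, up to scalars, distinct monomials of degree at most $m$ in each $z_i$. They cannot cancel, so $F$ is a linear combination of them.

(2) For a nonzero polynomial $G$ on a vector space $V$ and a subspace $P\subseteq V$, let $\deg_PG$ be the degree of $G(q+p)$ as a polynomial in $p\in P$, for general $q\in V$. It is additive on products. It does not increase if we shrink $P$, or restrict $G$ to a subspace containing $P$.

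Put $V_d=\{y_1=\ldots=y_{d-1}=0\}\subseteq\CC^n$ and $\CC^J=\{z_j=0\text{ for all }j\notin J\}$. Transversality says that $V_{k+1}\cap\CC^J=0$ whenever $|J|\leq k$. Hence the spaces $\ell_I=V_d\cap\CC^I$ with $|I|=d$ are distinct lines, and $y_d$ is nonzero on each. Starting with $F_1=F$, define nonzero forms $F_d,G_d$ on $V_d$ by
\[
F_d=y_d^{\alpha_d}G_d,\qquad F_{d+1}=G_d|_{V_{d+1}}.
\]
Let $m_d=m-\sum_{j\leq d}\alpha_j/j$. We claim that for $1\leq d\leq n$ and $|I|=d$,
\[
\deg_{\ell_I}F_d\leq d\,m_{d-1},\qquad\text{or equivalently}\qquad\deg_{\ell_I}G_d\leq d\,m_d.
\]
The case $d=1$ is part (1), and the case $d=n$ gives $m_n\geq0$, which is (2).

Assume the claim for some $d<n$, and let $|K|=d+1$. The plane $P=V_d\cap\CC^K$ contains $\ell_K$ and the $d+1$ lines $\ell_I$ with $I\subset K$, $|I|=d$. Put $t=\deg_PG_d$, fix a general $q\in V_d$, and let $H\neq0$ be the degree $t$ part of $p\mapsto G_d(q+p)$, a binary form on $P$. In linear coordinates $(u,w)$ on $P$ with $\ell_I=\{w=0\}$, the form $H$ has degree at most $d\,m_d$ in $u$. So it vanishes along $\ell_I$ to order at least $t-d\,m_d$. Counting its zeros gives $(d+1)(t-d\,m_d)\leq t$. Therefore $\deg_{\ell_K}F_{d+1}\leq t\leq(d+1)\,m_d$, as required.
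\end{proof}

\begin{remark}\label{rem:sharp}
The equality $\Delta_{Y_\bullet}(\pi^*L)=S$ holds only for transverse flags. Indeed, suppose that a line $\ell$ lies in $V_{k+1}\cap\CC^J$ with $|J|=k$. Let $d>k$ be the largest index with $\ell\subseteq V_d$, so that $y_d$ is nonzero on $\ell$. For any nonzero section of $L^m$, define $F_d$ as above. Then $\alpha_d\leq\deg_\ell F_d\leq\deg_\ell F\leq km$ by Proposition \ref{prop:upper}(1). Thus the linear function $\alpha_d$ is at most $k$ on the body, whereas it equals $d$ at $v_d$.
\end{remark}

\section{Questions and open problems}\label{s:questions}

\begin{problem}
Describe $\Delta_{Y_\bullet}(\pi^*L)$ for flags that are not transverse. Does it depend only on the collection of sets $J$ for which \eqref{eq:transverse} holds?
\end{problem}

The two extreme cases are settled above. If \eqref{eq:transverse} holds for all $J$, the body is $S$. For the coordinate flag $y_i=z_i$, Lemma \ref{lem:lift} and Proposition \ref{prop:upper}(1) show that it is the image of the cube $[0,1]^n$ under the linear map in \eqref{eq:valuation}. For any flag, these two statements reduce the problem to the case $X=(\PP^1)^n$.

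\end{document}
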